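\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cen}{C_{\mathrm{en}}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\divisor}{div}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
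\newtheorem{set-up}[thm]{Set-Up}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title{Elliptic Nodes and Rational Equivalence on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,L)$ be a very general complex polarized K3 surface of genus $g\geq 3$. The nodal elliptic curves in $|L|$ move in one-parameter families, and their nodes sweep out a curve $\Cen\subset X$. Huybrechts conjectured that all points of $\Cen$ are rationally equivalent on $X$. The corresponding statement is true in genus two, and Huang has proved it along a divisor in the moduli space for each $g\geq 3$.

We show that the conjecture fails for every $g\geq 3$. We then use $\Cen$ to prove that rational equivalence between points of $X$ is not generated by elliptic curves: the points equivalent to a very general point fall into infinitely many orbits under class-preserving moves along genus one curves of arbitrary degree. This remains true when finitely many further correspondences are allowed.
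\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex K3 surface with a primitive polarization $L$ of genus $g$, so that $L^2=2g-2$. By a theorem of Mumford \cite{Mumford68}, the Chow group $\CH_0(X)$ is infinite dimensional. It contains a distinguished class $o_X$ of degree one, represented by any point on any rational curve \cite{BV04}. Following Huybrechts \cite{Huybrechts14}, a curve on $X$ is called a \textit{constant cycle curve} if all of its points have the same class in $\CH_0(X)$.

The nodal curves of geometric genus one in $|L|$ are parametrized by a Severi variety of dimension one. The \textit{curve of elliptic nodes}
\[ \Cen\subset X \]
is the closure of the set of their singular points. Huybrechts observed that $\Cen$ is a constant cycle curve on the generic K3 surface of genus two, and conjectured that this persists in higher genus (see \cite[Conjecture 0.1]{Huang23}). The best result so far is due to Huang \cite{Huang23}, who used hyperelliptic K3 surfaces to verify the conjecture on a locus of codimension one in the moduli space, for each $g\geq 3$. Our first result disproves it in all of these genera.

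\begin{mainthm}\label{thm:A}
On a very general primitively polarized K3 surface $(X,L)$ of genus $g\geq 3$, the curve $\Cen$ is not a constant cycle curve. Moreover, it has an irreducible component $D$ with the following property: for each integral curve $E\subset X$ of geometric genus at most one, only countably many points of $D$ are rationally equivalent to a point of $E$.
\end{mainthm}

The curve $D$ has consequences for the points of $X$ at large. Elliptic curves are the standard source of rationally equivalent points, since two points which differ by torsion on a genus one curve have the same class in $\CH_0(X)$. This is how Maclean \cite{Maclean04} proved that, on a general K3 surface, the points equivalent to a general point are dense. It is natural to ask whether such constructions account for the whole equivalence class. A question of this kind is raised for very general quartic surfaces in \cite[\S 2]{EHKMPS26}.

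We allow a generous supply of constructions. Say that $x,y\in X$ are \textit{proportional} if
\[ a([x]-o_X)=b([y]-o_X) \quad\text{in } \CH_0(X) \]
for some nonzero integers $a,b$. Fix a Zariski closed subset $\Sigma\subset X\times X$ of dimension at most two, possibly empty. A \textit{$\Sigma$-move} replaces $x$ by a proportional point $y$ such that either
\begin{itemize}
\item $x$ and $y$ lie on a common integral curve of geometric genus at most one, of any degree, or
\item one of the pairs $(x,y)$, $(y,x)$ lies in $\Sigma$.
\end{itemize}
On a quartic surface, for instance, $\Sigma$ may contain the pairs cut out by bitangent lines and by flex lines.

\begin{mainthm}\label{thm:B}
Let $(X,L)$ be a very general primitively polarized K3 surface of genus $g\geq 3$, and let $\Sigma$ be as above. For a very general point $x\in X$, the set
\[ \{y\in X : [y]=[x] \text{ in } \CH_0(X)\} \]
contains infinitely many points, no two of which are joined by a finite sequence of $\Sigma$-moves.
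\end{mainthm}

The points in Theorem~\ref{thm:B} are explicit: each differs from $x$ by torsion on a curve of geometric genus two in $|L|$. Our argument does not cover $g=2$, and it leaves open whether some other component of $\Cen$ is a constant cycle curve.

Let us outline the proofs. To a curve $D\subset X$ we attach the $\Q$-vector space $\Per(D)$ spanned by the integrals of the holomorphic two-form over chains bounding cycles on the normalization of $D$, modulo the periods of $X$. It vanishes for constant cycle curves and has dimension at most two for elliptic curves. Both theorems rest on finding a component $D$ of $\Cen$ with $\dim\Per(D)\geq 3$. For this we specialize $X$ to a quartic surface, on which $L$ is represented by a plane section with an $A_5$ singularity together with chains of lines. After rescaling near the singular point, a piece of $\Cen$ converges to a cubic curve whose periods can be computed by hand (see Lemma~\ref{lem:cubic}). To deduce Theorem~\ref{thm:B}, we show that compositions of $\Sigma$-moves have bounded ramification along $D$, whereas torsion points on genus two curves give correspondences with arbitrarily high ramification there.

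Several ingredients come from earlier work. Chains of rational curves winding around a singular fiber were used by Bryan and Leung \cite{BL00}. Attaching them to a moving curve of small degree, so as to exhibit part of a limit of Severi curves, is a device of Chen, Greer and Yang \cite{CGY}. We deform the resulting curves by a dimension count as in \cite{BHT11}. The space $\Per(D)$ is a truncation of the Abel--Jacobi invariant used in \cite{Huybrechts14}, and detecting such invariants by comparing them with periods in a family is a familiar method (see \cite{CDKL16}). Our correspondences are examples of Voisin's $K$-correspondences \cite{Voisin04}. Finally, the use of a divisor to obstruct generation is in the spirit of the theorem of Hudson and Pan on the Cremona group \cite{Pan99}.

\section{Zero-cycles and periods}\label{sec:periods}

In this section and the next, $X$ is any complex projective K3 surface and $\sigma$ is a nonzero holomorphic two-form on $X$. The genus of an integral curve means its geometric genus, unless we say otherwise.

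\subsection{Rational equivalence.}

We will use the following results of Mumford, Roitman and Bloch--Srinivas.

\begin{prop}[{\cite{Mumford68}, \cite{Roitman80}, \cite[Chapter 10]{Voisin03}}]\label{prop:chow}
The group $\CH_0(X)$ is torsion free. Let $B$ be a smooth irreducible projective variety, $f_1,f_2\colon B\to X$ two morphisms, $a,b$ integers and $z$ a zero-cycle on $X$.
\begin{enumerate}[label=\roman*.]
\item The set of $p\in B$ with $a[f_1(p)]-b[f_2(p)]=[z]$ is a countable union of Zariski closed sets.
\item If this set is all of $B$, then $af_1^*\sigma=bf_2^*\sigma$. Moreover, for some dense Zariski open $U\subset B$, a positive multiple of $a\Gamma_{f_1}-b\Gamma_{f_2}-B\times z$ is rationally equivalent to zero on $U\times X$. Here $\Gamma_{f_i}$ is the graph of $f_i$.
\end{enumerate}
\end{prop}

For nonzero integers $a,b$, put
\[ R_{a,b}=\{(x,y)\in X\times X : a([x]-o_X)=b([y]-o_X)\}. \]
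This is a countable union of closed subvarieties. Any subvariety contained in it is isotropic for the symplectic form $a\,\pr_1^*\sigma-b\,\pr_2^*\sigma$. Such a subvariety therefore has dimension at most two, and if it dominates one factor then it dominates both.

\subsection{Curves of genus one.}

We also need two facts about families of curves.

\begin{prop}[see \cite{DS17}]\label{prop:dimension}
A family of distinct integral curves of genus $h$ on $X$ has dimension at most $h$.
\end{prop}

\begin{prop}[\cite{Chen19}]\label{prop:nodal}
On a general primitively polarized K3 surface $(X,L)$, the general member of every component of the locus of integral genus one curves in $|L|$ is nodal.
\end{prop}

\subsection{Periods of a curve.}

Let $\Pi\subset\CC$ be the $\Q$-vector space of integrals of $\sigma$ over classes in $H_2(X,\Q)$. A piecewise smooth one-cycle $\gamma$ on $X$ bounds a two-chain $c$, and
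\[ \per(\gamma)=\int_c\sigma \in \CC/\Pi \]
does not depend on $c$. If $f\colon C\to X$ is a morphism from a smooth projective curve, then $f^*\sigma=0$. Hence $\gamma\mapsto\per(f_*\gamma)$ induces a linear map $H_1(C,\Q)\to\CC/\Pi$.

\begin{definition}
For an integral curve $D\subset X$, let $\Per(D)\subset\CC/\Pi$ be the image of this map when $C$ is the normalization of $D$. We set $\Per(D)=0$ if $D$ is a point. We say that $D$ is \textit{large} if $\dim_\Q\Per(D)\geq 3$.
\end{definition}

A large curve has genus at least two. A finite map of curves is surjective on rational homology, so for any $f\colon C\to X$ with $C$ connected, the image of $H_1(C,\Q)$ is $\Per(f(C))$.

\begin{lem}\label{lem:invariance}
Let $f_1,f_2\colon C\to X$ be morphisms from a smooth connected projective curve, and let $a,b$ be nonzero integers. If $a[f_1(p)]-b[f_2(p)]$ is independent of $p\in C$, then
\[ \Per(f_1(C))=\Per(f_2(C)). \]
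In particular, $\Per(D)=0$ for every integral constant cycle curve $D$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:chow}, for some $N>0$ there is an equality of cycles on $U\times X$
\[ N(a\Gamma_{f_1}-b\Gamma_{f_2}-C\times z)=\sum_j(\pi_j,u_j)_*\divisor(\varphi_j). \]
Here $\pi_j\colon W_j\to C$, $u_j\colon W_j\to X$ and $\varphi_j\colon W_j\to\PP^1$ are morphisms from smooth projective surfaces. If $q_j=(\pi_j,\varphi_j)\colon W_j\to C\times\PP^1$ is not dominant, then $\divisor(\varphi_j)$ lies over finitely many points of $C$. After shrinking $U$, we may thus assume that every $q_j$ is finite and surjective over $U\times\PP^1$, with a branch curve containing no fiber $\{p\}\times\PP^1$.

Represent a class in $H_1(C,\Z)$ by a semialgebraic cycle $\gamma$ in $U$, and let $c_j$ be the preimage under $q_j$ of the two-chain $\gamma\times[0,\infty]$. Up to sign and constant loops, the boundary of $\sum_j u_{j*}c_j$ is $N(af_{1*}\gamma-bf_{2*}\gamma)$. On the other hand,
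\[ \int_{c_j}u_j^*\sigma=\int_{\gamma\times[0,\infty]}q_{j*}u_j^*\sigma=0, \]
because the trace $q_{j*}u_j^*\sigma$ is a holomorphic two-form on $C\times\PP^1$. Therefore $a\per(f_{1*}\gamma)=b\per(f_{2*}\gamma)$. For the last assertion, take $f_2$ constant.
\end{proof}

\section{Ramification of correspondences}\label{sec:ramification}

\subsection{The index of a correspondence.}

We reserve the word \textit{correspondence} for an irreducible surface $\Gamma\subset X\times X$ which dominates both factors and is contained in some $R_{a,b}$. Let $\widetilde\Gamma\to\Gamma$ be a resolution, with projections $\pr_1,\pr_2\colon\widetilde\Gamma\to X$.

\begin{definition}
The \textit{index} $e(\Gamma)$ is the least common multiple of the ramification indices of $\pr_1$ along those integral curves $C\subset\widetilde\Gamma$ for which $\pr_1(C)$ is large. If there are no such curves, then $e(\Gamma)=1$.
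\end{definition}

Only finitely many of these ramification indices exceed one, and they do not depend on the resolution. The next lemma shows that the two projections play the same role.

\begin{lem}\label{lem:symmetry}
Let $C\subset\widetilde\Gamma$ be an integral curve. If $\pr_1(C)$ is large, then so is $\pr_2(C)$, and the two projections have the same ramification index along $C$.
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{lem:invariance}, applied to the normalization of $C$. Since $\sigma$ has no zeros, the ramification index of $\pr_i$ along $C$ is one more than the order of vanishing of $\pr_i^*\sigma$ along $C$. The second claim now follows from $a\,\pr_1^*\sigma=b\,\pr_2^*\sigma$.
\end{proof}

\subsection{Moves have bounded index.}

By an \textit{elliptic family} we mean a smooth projective surface $Y$, with a genus one fibration $Y\to B$ and a surjective morphism $f\colon Y\to X$.

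\begin{lem}\label{lem:elliptic}
If a correspondence $\Gamma$ lies in the image of $Y\times_BY$ for some elliptic family, then $e(\Gamma)=1$.
\end{lem}

\begin{proof}
Choose an irreducible surface in $Y\times_BY$ which maps onto $\Gamma$, and a resolution $W$ of it which admits a morphism to $\widetilde\Gamma$. Both projections $W\to Y$ are dominant. Over a small disc with coordinate $t$ around a general point of $B$, we have $f^*\sigma=dt\wedge\omega$ for a relative holomorphic one-form $\omega$ without zeros. Let $\omega_1,\omega_2$ be its two pullbacks to $W$.

By Proposition~\ref{prop:chow}, we have $a\omega_1=b\omega_2$ on each component $F$ of a general fiber of $W\to B$. The image of $F$ in the abelian surface $Y_t\times Y_t$ is then tangent to a translation invariant foliation, so it is a translate of an elliptic curve. As $F$ is smooth and birational to its image, it has genus one, and the nonzero form $\omega_1|_F$ has no zeros. Thus the zeros of $\pr_1^*\sigma$ on $W$ lie in fibers of a genus one fibration, namely the Stein factorization of $W\to B$. All components of such fibers have genus at most one.

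Now suppose that $\pr_1$ is ramified along $C\subset\widetilde\Gamma$. Then $\pr_1^*\sigma$ vanishes along $C$, and hence along any curve in $W$ mapping onto $C$. So $C$ has genus at most one, and $\pr_1(C)$ is not large.
\end{proof}

Let $\Sigma\subset X\times X$ be closed of dimension at most two. Adding its transpose does not change the moves, so we assume that $\Sigma$ is symmetric. Let $e_\Sigma$ be the least common multiple of the indices of those components of $\Sigma$ which are correspondences, with $e_\Sigma=1$ if there are none.

\begin{prop}\label{prop:chains}
Let $\Gamma$ be a correspondence with $e(\Gamma)>e_\Sigma$. For very general $(x,y)\in\Gamma$, the points $x$ and $y$ are not joined by a finite sequence of $\Sigma$-moves.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:dimension}, there are countably many elliptic families whose fibers account for all but countably many of the integral curves of genus at most one on $X$. Hence the pairs related by a single $\Sigma$-move are covered by countably many irreducible closed sets $\Gamma_\alpha$, each of which lies in some $R_{a,b}$ and also in one of the following: the set $\Sigma$, the image of $Y\times_BY$ for an elliptic family, or $E\times E$ for a curve $E$. If $\Gamma_\alpha$ dominates a factor, then it is a correspondence and $e(\Gamma_\alpha)$ divides $e_\Sigma$, either by definition or by Lemma~\ref{lem:elliptic}.

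For each finite sequence $\alpha_1,\dots,\alpha_n$, consider the closed set
\[ \{(x_0,\dots,x_n)\in X^{n+1} : (x_{i-1},x_i)\in\Gamma_{\alpha_i} \text{ for } 1\leq i\leq n\}. \]
It suffices to show that its image under $(x_0,x_n)$ does not contain $\Gamma$. Suppose that the image of an irreducible component $W$ does. Then $W$ dominates the zeroth factor. By induction on $i$, each $\Gamma_{\alpha_i}$ is a correspondence dominated by $W$, and $W$ dominates the $i$-th factor. Let $K_i\subset\CC(W)$ be the function field of that factor. Then
\[ \CC(W)=K_0K_1\cdots K_n, \qquad \CC(\Gamma_{\alpha_i})=K_{i-1}K_i. \]
In particular $\CC(W)$ is finite over each $K_i$, so $W$ is a surface and $\CC(\Gamma)=K_0K_n$.

Take a curve $C\subset\widetilde\Gamma$ with $\pr_1(C)$ large, and extend its valuation to $\CC(W)$. Let $G_i$ be the value group of $K_i$. Applying Lemma~\ref{lem:symmetry} repeatedly, we find that the valuation is centered on a large curve in every factor, and that $G_{i-1}$ and $G_i$ have the same index $e_i$ in the value group of $K_{i-1}K_i$. That group is cyclic, so $G_0=\dots=G_n$. Each $e_i$ divides $e_\Sigma$.

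By Abhyankar's lemma in residue characteristic zero, the value group of a compositum of finite extensions is the sum of their value groups. Hence $G_0$ has index $\lcm(e_1,\dots,e_n)$ in the value group of $\CC(W)$, and the ramification index of $\pr_1$ along $C$ divides $e_\Sigma$. This holds for every such $C$, contradicting $e(\Gamma)>e_\Sigma$.
\end{proof}

\subsection{Torsion points on genus two curves.}

Let $L$ be a polarization of genus $g\geq 2$ on $X$. By smoothing one node of an elliptic curve in $|L|$, we now construct correspondences which are highly ramified over $\Cen$.

\begin{prop}\label{prop:torsion}
Let $D$ be a one-dimensional component of $\Cen$. For each $k\geq g$ there is a correspondence $\Gamma_k\subset R_{1,1}$ whose first projection has ramification index $k$ or $k+1$ along a curve mapping onto $D$. In particular, if $D$ is large then $e(\Gamma_k)\geq k$.
\end{prop}

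\begin{proof}
\textit{Step 1: a family of genus two curves.} Choose a nodal genus one curve $Z\in|L|$ with a node at a general point $p$ of $D$, and let $E$ be its normalization. The tangent space to $|L|$ at $Z$ is $H^0(\omega_Z)$, and the sections vanishing at all $g-1$ nodes form the line $H^0(\omega_E)$. So the smoothing parameters of the nodes, together with one more function $s$, are local coordinates on $|L|$. Let $V$ be the germ of surface on which all nodes other than $p$ persist. It has coordinates $(s,\epsilon)$, where $\epsilon$ is the smoothing parameter of $p$.

Normalizing the persistent nodes gives a family $\cC\to V$ of curves of arithmetic genus two, with a map $f\colon\cC\to X$. Near the node $p$, the threefold $\cC$ has coordinates $(s,u,v)$ such that $\epsilon=uv$, and such that $df(\partial_u),df(\partial_v)$ is a basis of $T_pX$. Since $p$ is general, $D$ is smooth at $p$ and $s\mapsto f(s,0,0)$ is a local parametrization of $D$.

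Choose a basis $\omega_0,\omega_1$ of sections of the relative dualizing sheaf whose integrals over the vanishing cycle are $2\pi i$ and $0$, respectively. Expanding in powers of $u$ and $v$, we see that near the node
\begin{equation}\label{eq:neck}
\omega_0=\frac{du}{u}+d\varphi_0,\qquad \omega_1=d\varphi_1
\end{equation}
as relative forms, with $\varphi_0,\varphi_1$ holomorphic. On the central fiber, $\omega_1$ is a nonzero holomorphic form on $E$.

\smallskip
\textit{Step 2: the torsion equations.} Put $N=2k+1$. Let $p_1,p_2\in E$ be the points over $p$, with local coordinates $u$ and $v$. Choose a path $\delta$ from $p_1$ to $p_2$, and a path $\gamma$ from $p_1$ to a point $q$, such that
\[ N\int_\gamma\omega_1=k\int_\delta\omega_1. \]
Since $k$ is prime to $N$, varying $\delta$ produces $N^2>2g-2$ different points $q$. We choose one which does not lie over a node of $Z$, and we let both paths avoid $p_1,p_2$ except at their ends.

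Let $z$ be a fiber coordinate on $\cC$ centered at $q$. Then $(s,u,v,z)$ are coordinates on $\cC\times_V\cC$ at $(p,q)$. When $uv\neq 0$, they describe a pair of points $x,y$ on a smooth genus two curve. On this curve, $\gamma$ deforms to a path $\gamma'$ from $x$ to $y$, and $\delta$ closes up through the neck $uv=\epsilon$ to a loop $\delta'$. Both are well defined up to multiples of the vanishing cycle. By \eqref{eq:neck},
\[ \int_{\gamma'}(\omega_0,\omega_1)=(-\log u+A_0,\ A_1),\qquad \int_{\delta'}(\omega_0,\omega_1)=(-\log uv+B_0,\ B_1), \]
where the $A_i$ and $B_i$ are holomorphic in $(s,u,v,z)$. At the origin we have $NA_1=kB_1$ and $\partial A_1/\partial z\neq 0$, and $B_1$ does not depend on $z$. Consider the equations
\begin{equation}\label{eq:torsion}
NA_1=kB_1,\qquad u^{k+1}=v^k\exp(NA_0-kB_0).
\end{equation}
For $uv\neq0$, they say that $N\gamma'-k\delta'$ has the same integrals as a multiple of the vanishing cycle. By Abel's theorem $N(y-x)$ is then a principal divisor. As $\CH_0(X)$ is torsion free, we get $[f(x)]=[f(y)]$.

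The first equation in \eqref{eq:torsion} expresses $z$ as a function of $(s,u,v)$. The second then reads $u^{k+1}=\tilde v^k$, where $\tilde v$ is $v$ times a unit. So the solutions are parametrized injectively by a bidisc with coordinates $(s,\eta)$, through
\[ u=\eta^k,\qquad \tilde v=\eta^{k+1}. \]

\smallskip
\textit{Step 3: the ramification index.} The map $(f,f)\colon\cC\times_V\cC\to X\times X$ is a local isomorphism at $(p,q)$. Indeed, $\partial_u$ and $\partial_v$ map to a basis of $T_pX\oplus 0$. In the second factor, $\partial_z$ maps to a nonzero tangent vector of $Z$. The normal component of the image of $\partial_s$ is the value at $q$ of a generator of $H^0(\omega_E)$, which is also nonzero.

We obtain an injective holomorphic map $\psi$ from the bidisc to $X\times X$, taking values in $R_{1,1}$ for $\eta\neq 0$. By Baire's theorem and the identity theorem, its image lies in a single irreducible closed subvariety $\Gamma_k\subset R_{1,1}$, which must be a surface. If $h$ is a local equation of $D$ at $p$, then
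\[ h\circ f=c_1(s)u+c_2(s)\tilde v+(\text{terms of order at least two in } u,\tilde v), \]
with $(c_1(0),c_2(0))\neq(0,0)$. Since $2k>k+1$, the function $h\circ\pr_1\circ\psi$ vanishes along $\eta=0$ to order exactly $k$ or $k+1$. Moreover $\pr_1\circ\psi$ maps $\{\eta=0\}$ isomorphically onto an open subset of $D$. Hence $\Gamma_k$ dominates the first factor and is a correspondence.

Finally, $\psi$ lifts to an injective map to the normalization of $\Gamma_k$. Away from the finitely many singular points of the normalization, this lift is an open embedding. The image of $\{\eta=0\}$ is therefore an open piece of an algebraic curve over $D$, along which $\pr_1$ has ramification index $k$ or $k+1$.
\end{proof}

\section{Genus three curves on a special quartic surface}\label{sec:quartic}

It remains to find a large component of $\Cen$. In this section we construct a curve of arithmetic genus three on a special K3 surface, and describe its deformations to nearby K3 surfaces of genus $g$.

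\subsection{The special surface.}

Let $P\subset\PP^3$ be a plane, and let $C_0\subset P$ be the quartic with affine equation
\[ (y-x^2)^2=y^3. \]
It is the integral curve parametrized by $x=\tau(\tau^2-1)$, $y=(\tau^2-1)^2$. The origin $p_0$ is a singularity of type $A_5$. It has $\delta$-invariant three, so it is the only singular point of $C_0$.

Choose two lines in $P$ through a smooth point of $C_0$, each meeting $C_0$ in four distinct points. Take homogeneous coordinates $T_0,\dots,T_3$ such that $P=\{T_3=0\}$ and the two lines are cut out by $T_0$ and $T_1$. Note that $T_0T_1$ does not vanish at $p_0$. Let $\ell=\{T_0=T_1=0\}$. By a \textit{triangle} we mean three coplanar lines with no common point.

\begin{lem}\label{lem:quartic}
There is a smooth quartic surface $X_0$ with $X_0\cap P=C_0$ which meets each of the planes $T_0=0$ and $T_1=0$ in the union of $\ell$ and a triangle. The two triangles are disjoint, and their vertices do not lie on $P$.
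\end{lem}

\begin{proof}
Write the equation of $C_0$ as $T_0A'+T_1B'$, with cubic forms $A',B'$ in $T_0,T_1,T_2$. By the choice of the lines, $A'(T_0,0,T_2)=a_1a_2a_3$ for pairwise independent linear forms $a_i$, each involving $T_2$. For general constants $\mu_i$, put
\[ A=A'+\prod_{i}(a_i+\mu_iT_3)-\prod_i a_i. \]
Then $A$ restricts to $A'$ on $P$, and on the plane $T_1=0$ it defines a triangle with no vertex on $P$. Construct $B$ from $B'$ in the same way. For general constants, $A$ and $B$ have no common zero on $\ell$, so the two triangles are disjoint. Let
\[ X_0=\{T_0A+T_1B+T_0T_1T_3\Lambda=0\}, \]
where $\Lambda$ is a general linear form.

By Bertini's theorem, $X_0$ is smooth where $T_0T_1T_3\neq 0$. It is smooth along $\ell$ because $A$ and $B$ have no common zero there. It meets each of the lines $T_0=T_3=0$ and $T_1=T_3=0$ in four distinct points, which are therefore smooth. A singular point lying on exactly one of the three planes would be among the finitely many singular points of the corresponding plane section. At each of those points, the derivative of the equation transverse to the plane is nonzero for general $\Lambda$.
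\end{proof}

Let $H$ be the hyperplane class of $X_0$. Both triangles have class $F=H-\ell$. We have $H\cdot F=3$, and $F$ has degree zero on all six of their lines.

Given a triangle $\ell_1+\ell_2+\ell_3$, a \textit{chain of length $n$} consists of $n$ smooth rational curves mapping isomorphically to $\ell_1,\ell_2,\ell_3,\ell_1,\ell_2,\dots$ in turn, with consecutive curves glued at the corresponding vertex. We attach such a chain to $C_0$ by gluing its first component at the point $\ell_1\cap C_0$. This intersection is transverse, since $H\cdot\ell_1=1$.

\begin{set-up}\label{setup}
Write $g=3+3n+j$ with $n\geq0$ and $j\in\{0,1,2\}$. Attach to $C_0$ one chain on each triangle, of lengths
\[ (3n,\,0),\qquad (3n+2,\,0),\qquad (3n+2,\,2) \]
for $j=0,1,2$ respectively. The result is a connected reduced curve $Z_0$ of arithmetic genus three, with a map $Z_0\to X_0$ which is locally an embedding. Let $L$ be the class of the pushforward of $Z_0$.
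\end{set-up}

\begin{lem}
The class $L$ is primitive, and $L^2=2g-2$.
\end{lem}

\begin{proof}
We have $L=H+nF+R_1+\dots+R_j$, where the $R_i$ are disjoint and each is a sum of two meeting lines. Since $R_i^2=-2$, $H\cdot R_i=2$ and $F\cdot R_i=0$, we find $L^2=4+6n+2j=2g-2$. As $L\cdot F=3$, the only prime which could divide $L$ is $3$. If $j\neq 1$, then $3$ does not divide $L^2$. If $j=1$, then $L$ has degree one on the lines of the second triangle.
\end{proof}

The class $L$ need not be ample on $X_0$. This does no harm, since we will work with analytic deformations.

\subsection{Deformations of the curve.}

Let $\cX\to\Def(X_0)$ be the Kuranishi family. Its base is smooth of dimension $20$, and the locus $M$ on which $L$ remains of type $(1,1)$ is a smooth hypersurface \cite[Chapter 6]{Huybrechts16}. We write $X_m$ for the fiber over $m$, and we shrink all germs as needed.

For each component of $Z_0$, take a small neighborhood of its image in $\cX$. Glue the neighborhoods of adjacent components along their intersection. This gives a complex manifold $\cU$ with a local isomorphism $\cU\to\cX$, and $Z_0$ is a compact divisor in the central fiber of $\cU\to\Def(X_0)$. Let $\cH$ be the reduced germ at $[Z_0]$ of the relative Douady space, and let $Z_h$ be the curve corresponding to $h\in\cH$.

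\begin{lem}\label{lem:smooth}
The germ $\cH$ is smooth over $M$ of relative dimension three.
\end{lem}

\begin{proof}
By adjunction, the normal bundle of $Z_0$ in the central fiber is $\omega_{Z_0}$, which has $h^0=3$ and $h^1=1$. By the obstruction theory of embedded deformations (see \cite[\S I.2]{Kollar96}), the relative Douady space is cut out by one equation in $\Def(X_0)\times\CC^3$. So it has dimension at least $22$. As a set it lies in $M\times\CC^3$, because each $Z_h$ pushes forward to a divisor of class $L$. Thus $\cH=M\times\CC^3$ as germs.
\end{proof}

\begin{lem}\label{lem:integral}
Suppose that $h\in\cH$ lies over a point $m$ with $\Pic(X_m)=\Z L$. Then $L$ is ample on $X_m$. The curve $Z_h$ is integral, maps birationally onto a member of $|L|$, and is smooth outside a small neighborhood of $p_0$.
\end{lem}

\begin{proof}
The class $L$ is an effective generator of $\Pic(X_m)$ with positive square. Hence it is ample and all members of $|L|$ are integral. It follows that $Z_h$ is integral and birational to its image. Away from $p_0$, the curve $Z_h$ can be singular only if one of the nodes of $Z_0$ persists. Each of these nodes is separating, so $Z_h$ would then be reducible.
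\end{proof}

\subsection{A normal form at the singular point.}

The plane $P$ is tangent to $X_0$ at $p_0$, so projection to $P$ gives local coordinates on $X_0$. After substituting $y+x^2$ for $y$, the curve $C_0$ has equation
\[ \Phi_0=y^2-(y+x^2)^3, \]
and the affine coordinates of $P$ become $x$ and $y+x^2$. Extend $x,y$ to fiber coordinates on $\cX$ near $p_0$, and let $\Phi(x,y,h)$ be a local equation of $Z_h$ with $\Phi(x,y,0)=\Phi_0$.

The equation $\partial\Phi/\partial y=0$ has a unique solution $y=\beta(x,h)$ near the origin. We have $\beta(x,0)=O(x^4)$ and $\Phi_0(x,\beta(x,0))=-x^6+O(x^8)$. By Weierstrass preparation,
\begin{equation}\label{eq:weierstrass}
\Phi(x,\beta(x,h),h)=(\text{unit})\cdot Q_h(x-\xi(h)),\qquad Q_h(x)=x^6+t_2x^4+t_3x^3+t_4x^2+t_5x+t_6,
\end{equation}
where $\xi,t_2,\dots,t_6$ are holomorphic functions on $\cH$ vanishing at the origin. The function $\Phi$ differs from the left side of \eqref{eq:weierstrass} by a unit times $(y-\beta)^2$. So the singular points of $Z_h$ near $p_0$ are the points $(x,\beta(x,h))$ for which $x-\xi(h)$ is a multiple root of $Q_h$. A double root gives a node.

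\begin{lem}\label{lem:versal}
The differentials of $t_2,\dots,t_6$ at the origin are linearly independent. The functions $t_4,t_5,t_6$ are coordinates on the fibers of $\cH\to M$, and in these coordinates $\partial\beta/\partial t_4\neq0$ at $x=0$, $h=0$.
\end{lem}

\begin{proof}
Denote by a dot the derivative along a tangent vector to $\cH$ at the origin. From \eqref{eq:weierstrass} we get
\begin{equation}\label{eq:variation}
\dot\Phi(x,\beta(x,0))\equiv(\text{unit})\cdot(\dot t_2x^4+\dot t_3x^3+\dot t_4x^2+\dot t_5x+\dot t_6) \pmod{x^5}.
\end{equation}
Modulo $x^5$, the left side depends only on the class of $\dot\Phi$ modulo the ideal $J$ generated by $\Phi_0$ and its partial derivatives.

First deform $X_0$ by adding to its equation a small multiple of $T_0T_1G$, where $G$ is any quadratic form. The deformed quartics contain both triangles. Their sections by $P$, with the same chains attached, give an arc in $\cH$. Along this arc $\dot\Phi\equiv T_0T_1G|_P$ modulo $J$. On the curve $y=\beta(x,0)$, the affine coordinates of $P$ restrict to $x$ and $x^2+O(x^4)$. Polynomials of degree at most two in these functions span $\CC[x]/(x^5)$, and $T_0T_1$ is a unit. The first assertion follows from \eqref{eq:variation}.

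Next keep $X_0$ fixed and move the plane $P$, again attaching the same chains. This gives tangent vectors to the central fiber of $\cH\to M$ with
\[ \dot\Phi\equiv(\text{unit})\cdot\bigl(c_0+c_1x+c_2(y+x^2)\bigr)\pmod{\Phi_0}, \]
for arbitrary constants $c_0,c_1,c_2$. By \eqref{eq:variation}, the map $(c_0,c_1,c_2)\mapsto(\dot t_6,\dot t_5,\dot t_4)$ is triangular and invertible. Together with Lemma~\ref{lem:smooth}, this gives the second assertion. The vector $\partial/\partial t_4$ has $c_0=c_1=0$ and $c_2\neq 0$. Differentiating the equation defining $\beta$ along it, we obtain $2\dot\beta(0)=-(\partial\dot\Phi/\partial y)(0,0)\neq 0$.
\end{proof}

The equations $t_4=t_5=t_6=0$ define a section of $\cH\to M$. Let $\tau_2,\tau_3$ be the restrictions of $t_2,t_3$ to this section. By Lemma~\ref{lem:versal}, they extend to coordinates $(\tau_2,\tau_3,m')$ on $M$. Now subtract from $x$ and $y$ the restrictions of $\xi$ and $\beta$ to the section. This change of fiber coordinates on $\cX|_M$ does not affect $Q_h$ or Lemma~\ref{lem:versal}, and afterwards
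\begin{equation}\label{eq:normalform}
\xi,\quad \beta,\quad t_2-\tau_2,\quad t_3-\tau_3\quad\text{lie in the ideal } (t_4,t_5,t_6).
\end{equation}

\section{Periods of the curve of elliptic nodes}\label{sec:computation}

The curves $Z_h$ have arithmetic genus three, so we obtain genus one curves by asking that $Q_h$ have two double roots. We first treat the leading term of this problem.

\subsection{Sextic polynomials with two double roots.}

Consider the condition that
\[ x^6+\alpha_2x^4+\alpha_3x^3+\alpha_4x^2+\alpha_5x+\alpha_6 \quad\text{is divisible by}\quad \bigl((x-s)^2-w^2\bigr)^2. \]
Expand in powers of $x-s$. The quotient of the division is
\begin{equation}\label{eq:quotient}
(x-s)^2+6s(x-s)+15s^2+2w^2+\alpha_2.
\end{equation}
The vanishing of the cubic and quadratic terms of the remainder gives
\begin{gather}
12sw^2+20s^3+4\alpha_2s+\alpha_3=0,\label{eq:cubic}\\
\alpha_4=-3w^4-2\alpha_2w^2-30s^2w^2-15s^4-6\alpha_2s^2-3\alpha_3s.\label{eq:alpha4}
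\end{gather}
The remaining two terms express $\alpha_5$ and $\alpha_6$ as polynomials in the other variables. So for fixed $\alpha=(\alpha_2,\alpha_3)$, the scheme of solutions is the affine cubic $K_\alpha$ defined by \eqref{eq:cubic}.

We work near $\alpha^0=(0,-20)$. The cubic $K_{\alpha^0}$ is the smooth irreducible curve $3sw^2=5(1-s^3)$. A loop $\gamma$ on it deforms to the nearby cubics, and defines a germ of holomorphic function
\[ I_\gamma(\alpha)=\int_\gamma\alpha_4\,d(s+w). \]

\begin{lem}\label{lem:cubic}
There are loops $\gamma_1,\gamma_2,\gamma_3$ on $K_{\alpha^0}$ such that the germs $I_{\gamma_1},I_{\gamma_2},I_{\gamma_3}$ are linearly independent over $\Q$.
\end{lem}

\begin{proof}
On $K_\alpha$ the function $s$ is invertible, and
\[ w^2=-\frac53s^2-\frac{\alpha_2}{3}-\frac{\alpha_3}{12s}. \]
Substituting this in the term $-30s^2w^2$ of \eqref{eq:alpha4} gives
\[ \alpha_4=-3w^4-2\alpha_2w^2+35s^4+4\alpha_2s^2-\tfrac12\alpha_3s. \]
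In particular $\alpha_4$ is a Laurent polynomial in $s$. Its coefficient of $s^{-1}$ is $-\frac16\alpha_2\alpha_3+\frac16\alpha_2\alpha_3=0$, so $\alpha_4\,ds$ is exact. Integrating $\alpha_4\,dw$ by parts, we find
\begin{equation}\label{eq:integral}
I_\gamma(\alpha)=-\int_\gamma w\,\bigl(140s^3+8\alpha_2s-\tfrac12\alpha_3\bigr)\,ds.
\end{equation}

The completion of $K_{\alpha^0}$ is a double cover of the $s$-line, branched at $0$ and at the cube roots of unity. Let $\gamma_1$ be a lift of a thin loop around the segment $[0,1]$. Then
\[ I_{\gamma_1}(\alpha^0)=\pm2\int_0^1(140s^3+10)\sqrt{\frac{5(1-s^3)}{3s}}\,ds\neq 0, \]
since the integrand is positive. Let $\zeta=e^{2\pi i/3}$, and let $\gamma_2$ be the image of $\gamma_1$ under the automorphism $(s,w)\mapsto(\zeta s,\zeta w)$. By \eqref{eq:integral}, we have $I_{\gamma_2}(\alpha^0)=\zeta^2I_{\gamma_1}(\alpha^0)$.

Let $\gamma_3$ be a lift of a large circle in the $s$-line. Put $a=\alpha_2/5$ and $b=\alpha_3/20$. Along $\gamma_3$ we have, for a square root $\kappa$ of $-5/3$,
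\[ w=\kappa s\Bigl(1+\frac a{s^2}+\frac b{s^3}\Bigr)^{1/2}=\kappa s\Bigl(1+\frac{a}{2s^2}+\frac{b}{2s^3}-\frac{a^2}{8s^4}-\frac{ab}{4s^5}+\cdots\Bigr). \]
The coefficient of $s^{-1}$ in $w\,(140s^3+40as-10b)$ is $\kappa(-35+20-5)ab=-20\kappa ab$. Hence $I_{\gamma_3}$ is a nonzero constant times $\alpha_2\alpha_3$.

Suppose that $\sum n_iI_{\gamma_i}=0$ with $n_i\in\Q$. Evaluating at $\alpha^0$ gives $n_1+\zeta^2n_2=0$, so $n_1=n_2=0$. Then $n_3=0$ as well.
\end{proof}

When $\alpha_2=0$, each of the following conditions is a nonzero homogeneous equation in $(s,w)$: that $w=0$, that \eqref{eq:quotient} has a double root, and that \eqref{eq:quotient} vanishes at $s+w$ or at $s-w$. They hold at only finitely many points of $K_{\alpha^0}$. At all other points the sextic has two double roots and two simple roots. We move the $\gamma_i$ off this finite set, and fix a connected open set $\Omega\subset K_{\alpha^0}$ which contains them and whose closure is compact and avoids the finite set.

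\subsection{Rescaling.}

The moduli space of primitively polarized K3 surfaces of genus $g$ is defined over $\Q$ and is geometrically irreducible \cite[Chapters 5 and 6]{Huybrechts16}. Call $(X,L)$ \textit{generic} if its moduli point lies on no proper closed subvariety defined over $\Q$. A very general pair is generic. Any two generic pairs are conjugate under an automorphism of the field $\CC$, so Proposition~\ref{prop:nodal} holds for all of them.

\begin{prop}\label{prop:large}
For each $g\geq 3$, there is a generic pair $(X,L)$ of genus $g$ for which $\Cen$ has a large component.
\end{prop}

\begin{proof}
Let $\lambda=(r,\alpha,m')$ vary in a small polydisc $\Delta$ centered at $(0,\alpha^0,0)$, and put
\[ m(\lambda)=(r^2\alpha_2,\ r^3\alpha_3,\ m')\in M. \]
For $(\alpha_4,\alpha_5,\alpha_6)$ in a bounded set, let $h\in\cH$ be the point over $m(\lambda)$ with $t_i=r^i\alpha_i$ for $i=4,5,6$. By \eqref{eq:normalform},
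\[ r^{-6}Q_h(rx)=x^6+(\alpha_2+O(r))x^4+(\alpha_3+O(r))x^3+\alpha_4x^2+\alpha_5x+\alpha_6, \]
where $O(r)$ stands for a holomorphic function divisible by $r$.

Divisibility of this polynomial by $((x-s)^2-w^2)^2$ amounts to four equations in $(s,w,\alpha_4,\alpha_5,\alpha_6)$, depending holomorphically on $\lambda$. At the center of $\Delta$ they cut out the smooth curve $K_{\alpha^0}$ transversally. By the implicit function theorem and the compactness of $\overline\Omega$, after shrinking $\Delta$ the set $\Omega$ deforms to connected Riemann surfaces $\Omega_\lambda$ of solutions, carrying loops $\gamma_i(\lambda)$. For $r\neq 0$, each point of $\Omega_\lambda$ gives a curve $Z_h$ whose singularities near $p_0$ are exactly two nodes. Let
\[ \nu_\lambda\colon\Omega_\lambda\to X_{m(\lambda)} \]
record the node which corresponds to the root $r(s+w)$. By \eqref{eq:normalform} and Lemma~\ref{lem:versal}, its coordinates are
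\begin{equation}\label{eq:node}
x=r\bigl(s+w+O(r)\bigr),\qquad y=r^4\bigl(c(m')\alpha_4+O(r)\bigr),
\end{equation}
where $c$ is holomorphic and $c(0)\neq0$.

Choose nonzero holomorphic two-forms $\sigma_m$ on $X_m$, varying holomorphically with $m$. Near $p_0$, write $\sigma_m=\rho\,dy\wedge dx$ with $\rho$ a unit. Then $\sigma_m=d\theta_m$ for $\theta_m=(\int_0^y\rho\,dy)\,dx$. By Stokes' theorem, the period of the loop $\nu_{\lambda*}\gamma_i(\lambda)$ is represented by
\[ P_i(\lambda)=\int_{\gamma_i(\lambda)}\nu_\lambda^*\theta_{m(\lambda)}. \]
By \eqref{eq:node}, the functions $P_i$ are holomorphic on $\Delta$ and satisfy
\begin{equation}\label{eq:asymptotic}
P_i(\lambda)=r^5\bigl(c'(m')I_{\gamma_i}(\alpha)+O(r)\bigr),\qquad c'(0)\neq 0.
\end{equation}
For $\delta\in H_2(X_0,\Q)$, let $\pi_\delta(m)=\int_\delta\sigma_m$.

\medskip
\noindent\textbf{Claim:} If $(n_1,n_2,n_3)\in\Q^3$ is nonzero, then $\sum n_iP_i(\lambda)-\pi_\delta(m(\lambda))$ does not vanish identically on $\Delta$.
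\medskip

Suppose that it does. Then $\pi_\delta(r^2\alpha_2,r^3\alpha_3,m')$ is divisible by $r^5$. The coefficients of $r^0$, $r^2$ and $r^3$ show that $\pi_\delta$ and all of its first derivatives vanish at $0\in M$. By the local Torelli theorem, the first derivatives of $[\sigma_m]$ at $0$ span $H^{1,1}(X_0)\cap L^\perp$ modulo $[\sigma_0]$. So $\delta$ annihilates this space and $[\sigma_0]$. Being rational, it also annihilates $[\overline\sigma_0]$. Hence $\delta$ is Poincar\'e dual to a multiple of $L$, and $\pi_\delta$ vanishes identically on $M$. Now \eqref{eq:asymptotic} gives $\sum n_iI_{\gamma_i}=0$, contrary to Lemma~\ref{lem:cubic}. This proves the claim.

Outside a countable union of nowhere dense subsets of $M$, we have $\Pic(X_m)=\Z L$ and the pair $(X_m,L)$ is generic. The map $\lambda\mapsto m(\lambda)$ is open where $r\neq 0$. By Baire's theorem, we can therefore choose $\lambda$ with $r\neq0$ such that $X=X_{m(\lambda)}$ has both properties, and such that none of the countably many functions in the claim vanishes at $\lambda$. Then $P_1(\lambda),P_2(\lambda),P_3(\lambda)$ are linearly independent over $\Q$ in $\CC/\Pi$. In particular $\nu_\lambda$ is not constant.

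By Lemma~\ref{lem:integral}, each point of $\Omega_\lambda$ gives an integral curve $Z_h$ of arithmetic genus three with two nodes and no other singularities. Its image is a genus one curve in $|L|$, and $\nu_\lambda$ picks out a singular point of that image. The resulting holomorphic map $\Omega_\lambda\to|L|$ is not constant, since $\nu_\lambda$ is not. By Propositions~\ref{prop:dimension} and~\ref{prop:nodal}, the image curves are nodal for all points outside a discrete subset of $\Omega_\lambda$. Hence $\nu_\lambda$ takes values in $\Cen$. As $\Omega_\lambda$ is connected, $\nu_\lambda$ lifts to the normalization of a single component $D$ of $\Cen$. The classes of the $P_i(\lambda)$ then lie in $\Per(D)$, so $D$ is large.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.}

An automorphism of $\CC$ carrying one generic pair to another induces an isomorphism of the underlying schemes. This isomorphism preserves the polarization, closed subsets, the genera and singularities of curves, rational equivalence and the class $o_X$. So it preserves the conclusions of both theorems, and it is enough to prove them for one generic pair. We take the pair $(X,L)$ of Proposition~\ref{prop:large}, and a large component $D$ of $\Cen$.

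\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:invariance}, $D$ is not a constant cycle curve. Let $E\subset X$ be an integral curve of genus at most one, and suppose that uncountably many points of $D$ are equivalent to points of $E$. The set $R_{1,1}\cap(D\times E)$ is a countable union of closed sets, so it contains an integral curve dominating $D$. Lemma~\ref{lem:invariance}, applied to the normalization of this curve, shows that $\Per(D)$ is either zero or $\Per(E)$. In both cases its dimension is at most two, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:torsion}, the set $R_{1,1}$ contains correspondences of arbitrarily large index. We may thus choose correspondences $\Gamma^{(1)},\Gamma^{(2)},\ldots\subset R_{1,1}$ inductively so that
\[ e(\Gamma^{(j)})>e_{\Sigma_j}, \]
where $\Sigma_j$ is the union of $\Sigma,\Gamma^{(1)},\dots,\Gamma^{(j-1)}$ and their transposes. By Proposition~\ref{prop:chains}, the pairs in $\Gamma^{(j)}$ which are joined by $\Sigma_j$-moves lie in a countable union of proper closed subsets of $\Gamma^{(j)}$. These subsets have dimension at most one, so a very general $x\in X$ avoids their first projections for all $j$.

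For such an $x$, choose $y_j$ with $(x,y_j)\in\Gamma^{(j)}$. Then $[y_j]=[x]$, and $y_j$ cannot be reached from $x$ by $\Sigma_j$-moves. If $i<j$, then $y_i$ is reached from $x$ by a single $\Sigma_j$-move. It follows that $y_i$ and $y_j$ are distinct and are not joined by $\Sigma$-moves.
\end{proof}

\section{Open problems}

We end with some questions which our method leaves open. The proof of Proposition~\ref{prop:large} uses one arrangement of chains and three loops on one component of $\Cen$. There are many other arrangements when $g$ is large.

\begin{problem}
On a very general K3 surface of genus $g\geq 3$, is any component of $\Cen$ a constant cycle curve? How does the dimension of the sum of the spaces $\Per(D)$, taken over all components $D$, grow with $g$?
\end{problem}

The results of \S\ref{sec:ramification} hold on every projective K3 surface, so the conclusion of Theorem~\ref{thm:B} holds whenever $\Cen$ has a large component for some polarization. For the primitive polarization of a generic K3 surface of genus two, there is no such component.

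\begin{problem}
Does the conclusion of Theorem~\ref{thm:B} hold in genus two? Does it hold for every projective K3 surface?
\end{problem}

Finally, the index cannot distinguish curves of genus two from curves of higher genus, since by Proposition~\ref{prop:torsion} it is already unbounded for the former.

\begin{problem}
On a very general K3 surface, is there an integer $h$ such that any point rationally equivalent to a very general point $x$ can be reached from $x$ through a chain in which consecutive points differ by torsion on a curve of genus at most $h$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BV04}
{\sc A.~Beauville and C.~Voisin}, {\em On the Chow ring of a K3 surface}, J. Algebraic Geom., 13 (2004), pp.~417--426.

\bibitem{BHT11}
{\sc F.~Bogomolov, B.~Hassett, and Y.~Tschinkel}, {\em Constructing rational curves on K3 surfaces}, Duke Math. J., 157 (2011), pp.~535--550.

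\bibitem{BL00}
{\sc J.~Bryan and N.~C. Leung}, {\em The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc., 13 (2000), pp.~371--410.

\bibitem{CGY}
{\sc N.~Chen, F.~Greer, and R.~Yang}, {\em Nodal elliptic curves on K3 surfaces}, arXiv:2001.05104.

\bibitem{Chen19}
{\sc X.~Chen}, {\em Nodal curves on K3 surfaces}, New York J. Math., 25 (2019), pp.~168--173.

\bibitem{CDKL16}
{\sc X.~Chen, C.~Doran, M.~Kerr, and J.~D. Lewis}, {\em Normal functions, Picard--Fuchs equations, and elliptic fibrations on K3 surfaces}, J. Reine Angew. Math., 721 (2016), pp.~43--79.

\bibitem{DS17}
{\sc T.~Dedieu and E.~Sernesi}, {\em Equigeneric and equisingular families of curves on surfaces}, Publ. Mat., 61 (2017), pp.~175--212.

\bibitem{EHKMPS26}
{\sc P.~Engel, J.~Hotchkiss, K.~Kemboi, L.~Marquand, A.~Perry, and S.~Schreieder}, {\em Open problems in algebraic geometry arising from AI-assisted exploration}, in Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

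\bibitem{Huang23}
{\sc J.~Huang}, {\em The curves of elliptic nodes on K3 surfaces}, arXiv:2312.12631.

\bibitem{Huybrechts14}
{\sc D.~Huybrechts}, {\em Curves and cycles on K3 surfaces}, Algebr. Geom., 1 (2014), pp.~69--106. With an appendix by C.~Voisin.

\bibitem{Huybrechts16}
{\sc D.~Huybrechts}, {\em Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{Kollar96}
{\sc J.~Koll\'ar}, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Maclean04}
{\sc C.~Maclean}, {\em Chow groups of surfaces with $h^{2,0}\leq 1$}, C. R. Math. Acad. Sci. Paris, 338 (2004), pp.~55--58.

\bibitem{Mumford68}
{\sc D.~Mumford}, {\em Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ., 9 (1968), pp.~195--204.

\bibitem{Pan99}
{\sc I.~Pan}, {\em Une remarque sur la g\'en\'eration du groupe de Cremona}, Bol. Soc. Brasil. Mat., 30 (1999), pp.~95--98.

\bibitem{Roitman80}
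{\sc A.~A. Roitman}, {\em The torsion of the group of 0-cycles modulo rational equivalence}, Ann. of Math., 111 (1980), pp.~553--569.

\bibitem{Voisin03}
{\sc C.~Voisin}, {\em Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem{Voisin04}
{\sc C.~Voisin}, {\em Intrinsic pseudo-volume forms and $K$-correspondences}, in The Fano Conference, Univ. Torino, 2004, pp.~761--792.

\end{thebibliography}

\end{document}
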